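# A short proof of the accuracy of parametric bootstrap in stratified models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellio, Kosmidis, Salvan and Sartori derived the error rates of constrained and unconstrained bootstrap $p$-values in models with $q=O(m^\alpha)$ strata of size $m$, each with its own nuisance parameter, for $0<\alpha<3$. We give a shorter proof of their result. A single argument covers all such $\alpha$, both kinds of bootstrap, and the signed likelihood root, score and Wald statistics. It rests on the observation that the critical value of each statistic is a normal quantile plus $(q/m)^{1/2}$ times a smooth function of averages over strata. That function never has to be computed. We also verify the Edgeworth expansion that the original proof assumes, and find that it needs no continuity of the data when $q$ is of exact order $m^\alpha$ with $\alpha\ge1$.

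## 1 Introduction

When each of $q$ strata of size $m$ has its own nuisance parameter, the usual likelihood pivots have a bias of order $(q/m)^{1/2}$. Their normal approximation therefore requires $q=o(m)$, a condition that analytical modifications relax to $q=o(m^3)$ (Sartori, 2003). Bellio et al. (2023) showed that parametric bootstrap achieves the same, and gave the order of the error in its $p$-values. Their result extends those of DiCiccio et al. (2001) and Lee and Young (2005) for a fixed number of parameters. In related work on panel data, Higgins and Jochmans (2024) prove bootstrap consistency when $q$ and $m$ grow at the same rate, and Heller and Jochmans (2026) study the gain from iterating the bootstrap.

The proof of Bellio et al. (2023) is the only one of these rates that we know. It expands the mean and variance of the score statistic term by term, expands them again at each of the two estimates, and inverts the bootstrap distribution function. Since the ranking of the terms changes at $q\asymp m$, there are separate developments for $\alpha<1$ and $\alpha\ge1$. The other two pivots are treated by appeal to asymptotic equivalence.

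We show that these terms need not be identified or ranked. It is enough to know that the critical value has the form $z_u+(q/m)^{1/2}c(\theta)$, with $c$ smooth. Estimation of $\theta$ then changes it by a linear combination of scores, of size $m^{-1}$, and a Taylor remainder, of size $(q/m^3)^{1/2}$. The remainder is the error common to both bootstraps. The linear term matters only through its covariance with the efficient score, which is zero for constrained bootstrap.

The tools are classical. Polynomial approximation of a pivot goes back to Bhattacharya and Ghosh (1978), and moving the random part of a critical value into the statistic is the method of Hall (1992). The role of orthogonality is already clear in Lee and Young (2005) and Bellio et al. (2023). Our contribution is the reduction of the two-index problem to the smoothness of $c$.

## 2 Background

The observations $Y_{ij}$, $i=1,\dots,q$, $j=1,\dots,m$, are independent, and $n=mq$. The log-likelihood contribution $l_{ij}$ of $Y_{ij}$ may involve fixed covariates. It depends on $\theta=(\psi,\lambda_1,\dots,\lambda_q)$ through $\theta_i=(\psi,\lambda_i)$, which lies in an open rectangle $\Omega$. Put $l_i=\sum_jl_{ij}$ and $l=\sum_il_i$. We write $U$ for the score and $i(\theta)$ for the expected information, with subscripts for blocks, and set

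$$
\beta_i=\frac{i_{\psi\lambda_i}}{i_{\lambda_i\lambda_i}},\qquad 
U_{\psi|\lambda}=U_\psi-\sum_i\beta_iU_{\lambda_i},\qquad 
\iota(\theta)=\frac{\operatorname{Var}_\theta(U_{\psi|\lambda})}{n},\qquad 
Z=\frac{U_{\psi|\lambda}}{(n\iota)^{1/2}}.
$$

Let $\hat\theta$ be the maximum likelihood estimate, $\hat\theta_\psi$ the estimate for fixed $\psi$, and $U_p$ and $j_p$ the profile score and profile observed information. Throughout, $W$ is any one of

$$
R=\operatorname{sign}(\hat\psi-\psi)\big[2\{l(\hat\theta)-l(\hat\theta_\psi)\}\big]^{1/2},\qquad
S=\frac{U_p(\psi)}{\{n\iota(\hat\theta_\psi)\}^{1/2}},\qquad
T=(\hat\psi-\psi)\,j_p(\hat\psi)^{1/2}.
$$

Let $F_\theta$ be the distribution function of $W$ when $\theta$ both generates the data and supplies the tested value $\psi$. The constrained and unconstrained bootstrap $p$-values are $F_{\hat\theta_\psi}(W)$ and $F_{\hat\theta}(W)$.

Bellio et al. (2023) leave the usual regularity conditions implicit, and we state them as follows. All bounds are uniform in $i,j,m,q$ and in those $\theta$ whose $\theta_i$ lie in any given compact subset of $\Omega$. An event is *overwhelming* if its complement has probability $O(m^{-K})$ for every $K$.

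**(C1)** Each $l_{ij}$ is smooth. The supremum of the absolute value of each of its derivatives over a neighbourhood of $\theta_i$ of fixed radius has bounded moments of all orders. The mixed moments of its derivatives at $\theta_i$ have bounded derivatives of all orders as functions of $\theta_i$. The first two Bartlett identities hold, and $i_{\lambda_i\lambda_i}/m$ and $\iota$ are bounded away from zero.

**(C2)** For each $d>0$, it is overwhelming that $\hat\theta$ and $\hat\theta_\psi$ exist and differ from $\theta$ by at most $d$ in every coordinate.

The bootstrap identities in (C1) give $E(Z)=0$, $\operatorname{Var}(Z)=1$ and $\operatorname{Cov}(Z,U_{\lambda_i})=0$. We shall also use the Marcinkiewicz–Zygmund inequality: for independent centred variables and $p\ge2$,

$$
\Big\|\sum_kX_k\Big\|_p\le C_p\Big(\sum_k\|X_k\|_p^2\Big)^{1/2}.\tag{1}
$$

## 3 Two-index asymptotic theory for stratified models

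Let $1\le q=O(m^\alpha)$ with $0<\alpha<3$, and put

$$
\epsilon=m^{(\alpha-3)/2},\qquad \eta=(q/m)^{1/2}.
$$

Note that $m^{-3/2}\le\epsilon$ and $m^{-1/2}\le\eta$.

**Theorem** (Bellio et al., 2023). *Assume (C1), (C2) and the Edgeworth condition (C3) below. For $W=R$, $S$ or $T$, uniformly for $u$ in compact subsets of $(0,1)$,*

$$
\operatorname{pr}_\theta\{F_{\hat\theta_\psi}(W)\le u\}=u+O(m^{(\alpha-3)/2}),\tag{2}
$$

$$
\operatorname{pr}_\theta\{F_{\hat\theta}(W)\le u\}=u+O(m^{(\alpha-3)/2}+m^{-1}).\tag{3}
$$

The error in (3) is $O(m^{-1})$ for $\alpha<1$ and $O(m^{(\alpha-3)/2})$ for $\alpha\ge1$. Thus (2) and (3) contain all four rates of the original result.

We begin with some preliminaries. A *stratum function* is a family $a_i(\theta_i)$ that is bounded together with its derivatives of every order. A function $c(\theta)$ is *regular* if, for all $\delta=(\delta_0,\delta_1,\dots,\delta_q)$,

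$$
|c|+\Big|\frac{\partial c}{\partial\psi}\Big|+q\max_i\Big|\frac{\partial c}{\partial\lambda_i}\Big|\le C,\qquad
|\delta^\top\nabla^2c\,\delta|\le C\Big(\delta_0^2+q^{-1}\sum_i\delta_i^2\Big).
$$

The average $q^{-1}\sum_ia_i$ of a stratum function is regular. By the chain rule, so is any function of finitely many regular functions that is bounded together with its first two derivatives.

Let $\xi_{ij}$ be the vector of centred derivatives of $l_{ij}$ at $\theta_i$, of orders up to 13, and let $\zeta_i=m^{-1/2}\sum_j\xi_{ij}$. A *standard sum* is a variable

$$
X=q^{-1/2}\sum_i\{P_i-E(P_i)\},
$$

where $P_i$ is a polynomial of fixed degree in $\zeta_i$ with stratum functions as coefficients.

Cumulants add over independent summands. Hence the cumulants of $\zeta_i$ of order $k\ge2$ are $m^{1-k/2}$ times stratum functions, and the moments of $P_i$ are stratum functions. For the same reason, joint cumulants of standard sums are $q^{1-k/2}$ times averages of stratum functions. It follows that *a polynomial in standard sums with regular coefficients has regular moments*. The variable $Z$ is such a polynomial, and its cumulants of order $k\ge3$ are $n^{1-k/2}$ times regular functions.

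We need two Taylor expansions, both derived in the Appendix and both valid on an overwhelming event. The first is

$$
W=W^\circ+O(m^{-2}),\qquad W^\circ=\eta\,\mu(\theta)+Z+m^{-1/2}Q,\tag{4}
$$

where $\mu$ is regular and $Q$ is a centred polynomial in standard sums with regular coefficients. The second is that, for regular $c$ and for $\tilde\theta$ equal to $\hat\theta_\psi$ or $\hat\theta$,

$$
\eta\{c(\tilde\theta)-c(\theta)\}=L/m+O(\epsilon),\tag{5}
$$

where

$$
L=b_0Z+n^{-1/2}\sum_ib_iU_{\lambda_i}.\tag{6}
$$

The coefficients $b_0,\dots,b_q$ are nonrandom and bounded, and $b_0=0$ when $\tilde\theta=\hat\theta_\psi$.

For a fixed $r$, let $\kappa_L$ be the vector of cumulants of orders $2,\dots,r$ of $W^\circ-L/m$. Write $\kappa(\theta)$ for its value when $L=0$, and $\kappa^*=(1,0,\dots,0)$ for its standard normal value. The last condition is the validity of an Edgeworth expansion.

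**(C3)** For some $r$ there is a function $\Psi(x,\kappa)$, with bounded derivatives for $\kappa$ near $\kappa^*$ and with $\Psi(x,\kappa^*)=\Phi(x)$, such that

$$
\operatorname{pr}_\theta\{W-L/m\le\eta\mu(\theta)+x\}=\Psi(x,\kappa_L)+O(\epsilon),\tag{7}
$$

uniformly in $x$ and in $L$ of the form (6) with bounded coefficients.

Any truncated Edgeworth series has the properties required of $\Psi$. Bellio et al. (2023) likewise assume a valid expansion, based on a joint one for the log-likelihood derivatives, and apply it both to the pivot and to a randomly shifted pivot. The last part of the Appendix derives (C3) from a Cramér condition. A reader who grants the expansion, as the original proof does, may skip that part.

*Proof of the Theorem.* We first find the form of the critical value. By (4) and multilinearity of cumulants, $\kappa(\theta)-\kappa^*$ is $m^{-1/2}$ times a vector of regular functions. By the implicit function theorem, the equation $\Psi(x,\kappa)=u$ has a smooth solution $x_u(\kappa)$ for $\kappa$ near $\kappa^*$, with $x_u(\kappa^*)=z_u=\Phi^{-1}(u)$. Hence $m^{1/2}[x_u\{\kappa(\theta)\}-z_u]$ is regular. Since $m^{-1/2}\le\eta$,

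$$
s_u(\theta):=\eta\mu(\theta)+x_u\{\kappa(\theta)\}=z_u+\eta\,c_u(\theta),\tag{8}
$$

where $c_u$ is regular, uniformly for $u$ in compact subsets of $(0,1)$.

Taking $L=0$ in (7) gives $|F_\theta\{s_u(\theta)\}-u|\le C\epsilon$, uniformly in $\theta$. By (C2), this bound also holds at $\tilde\theta$ on an overwhelming event. On that event, monotonicity of $F_{\tilde\theta}$ gives

$$
W\le s_{u-2C\epsilon}(\tilde\theta)\ \Longrightarrow\ F_{\tilde\theta}(W)\le u\ \Longrightarrow\ W\le s_{u+2C\epsilon}(\tilde\theta).
$$

It is therefore enough to prove (2) and (3) for the event $\{W\le s_u(\tilde\theta)\}$.

By (8) and (5), $s_u(\tilde\theta)=s_u(\theta)+L/m+O(\epsilon)$ on an overwhelming event. We move $L/m$ to the left-hand side and apply (7) at the two ends of the $O(\epsilon)$ range. As $\Psi$ is Lipschitz and $\Psi[x_u\{\kappa(\theta)\},\kappa(\theta)]=u$, we obtain

$$
\operatorname{pr}_\theta\{W\le s_u(\tilde\theta)\}=u+O\big(\epsilon+|\kappa_L-\kappa(\theta)|\big).\tag{9}
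$$

Finally, by (4) and multilinearity, subtracting $L/m$ from $W^\circ$ changes its $k$th cumulant by

$$
-\frac km\operatorname{cum}(Z,\dots,Z,L)+O(m^{-3/2}).
$$

For $k\ge3$, the joint cumulant is $O(n^{-1/2})$, because $Z$ and $L$ are normalized sums over $n$ independent observations. For $k=2$, it is $\operatorname{Cov}(Z,L)=b_0$. The error in (9) is thus $O(\epsilon+|b_0|/m)$. This proves (3), and it proves (2) because $b_0=0$ for constrained bootstrap. ∎

## 4 Concluding remarks

The proof uses only the crude fact that the cumulants beyond the mean are within $m^{-1/2}$ of their normal values, smoothly in $\theta$. Their sharp orders would bring no gain, because the mean already contributes a term of order $\eta\ge m^{-1/2}$ to (8). The value $\alpha=1$ plays no part in the argument. It is the point at which the two error terms in (3) are equal.

The Appendix shows that (C3) follows from (C1) and (C2) alone when $q\asymp m^\alpha$ and $1\le\alpha<3$. In this range the Theorem therefore covers discrete data, which the original theory did not. The constants in (2) and (3) may differ, so there is no conflict with the numerical advantage of constrained bootstrap that Bellio et al. (2023) report for binary data. We make no claim for discrete data when $\alpha<1$.

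## Appendix

### Derivation of (4)

Put $\xi_i=m^{-1/2}\zeta_i$ and $\bar\xi^2=q^{-1}\sum_i|\xi_i|^2$. By (C1), (1), Markov's inequality and a union bound over strata, the following event is overwhelming: $\max_i|\xi_i|\le m^{-1/3}$, and the derivatives of $l_i/m$ up to order 14 are bounded near $\theta_i$ for all $i$. We work on its intersection with the event in (C2), for a small $d$.

Each derivative of $l_i/m$ at $\theta_i$ of order at most 13 is a stratum function plus a component of $\xi_i$. Taylor expansion of the likelihood equations therefore gives, for $\delta=\hat\theta-\theta$,

$$
\delta_0=\frac{U_{\psi|\lambda}}{n\iota}+\frac1{q\iota}\sum_i\rho_i',\qquad
\delta_i=\frac{U_{\lambda_i}}{i_{\lambda_i\lambda_i}}-\beta_i\delta_0+\rho_i.\tag{A1}
$$

Here $\rho_i$ and $\rho_i'$ are, up to $O(\delta_0^{12}+\delta_i^{12})$, polynomials in $(\xi_i,\delta_0,\delta_i)$ with stratum functions as coefficients and all terms of degree at least two. For $\delta=\hat\theta_\psi-\theta$, the first equation is replaced by $\delta_0=0$.

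In particular, $|\rho_i|+|\rho_i'|\le C(|\xi_i|^2+\delta_0^2+\delta_i^2)$. Since $d$ is small, the terms quadratic in $\delta$ can be absorbed, first in the equations for $\delta_i$ and then in that for $\delta_0$. This gives

$$
|\delta_i|\le C(|\xi_i|+|\delta_0|),\qquad|\delta_0|\le C\bar\xi,\tag{A2}
$$

so that all coordinates of $\delta$ are $O(m^{-1/3})$.

An *average of degree* $k\ge1$ is a variable $q^{-1}\sum_ia_i\xi_i^\nu$, with $a_i$ a stratum function and $\xi_i^\nu$ a monomial of degree $k$. Call a quantity *expandable* if it equals, up to $O(m^{-4})$, a polynomial in $\xi_i$ and in averages, with coefficients that are products of stratum functions and regular functions. Terms of total degree at least 12 are $O(m^{-4})$ and may be dropped.

Sums, products and averages over $i$ preserve expandability. By Taylor's theorem, so do reciprocals and square roots when the constant term is $\iota$ or $i_{\lambda_i\lambda_i}/m$.

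Insert the first equation of (A1) in the second, and then substitute both repeatedly into their right-hand sides. Each round raises the degree of the terms that still contain $\delta$. So the coordinates of $\delta$ are expandable for both estimates, with no constant term. By Taylor's theorem, the first two derivatives of $l_i/m$, and any stratum function, are then expandable at every point of the segment from $\hat\theta_\psi$ to $\hat\theta$.

It follows that $S/n^{1/2}$ and $T/n^{1/2}$ are expandable. For $R$, let $J_i(t)$ be minus the Hessian of $l_i$ at $\hat\theta_\psi+t(\hat\theta-\hat\theta_\psi)$. Since $U_{\lambda_i}$ vanishes at both ends of the segment,

$$
\hat\theta_i-(\hat\theta_\psi)_i=(\hat\psi-\psi)v_i,\qquad 
v_i=\Big(1,\;-\int_0^1J_{i,\psi\lambda}\,dt\Big/\!\int_0^1J_{i,\lambda\lambda}\,dt\Big)^{\!\top}.
$$

Taylor's formula with integral remainder, together with $U(\hat\theta)=0$, gives

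$$
R=(\hat\psi-\psi)\Big\{\sum_i2\int_0^1t\,v_i^\top J_i(t)v_i\,dt\Big\}^{1/2}.
$$

The quantity in braces, divided by $n$, is expandable with constant term $\iota$.

In all three cases, then, $W/n^{1/2}$ is a polynomial in averages with regular coefficients, up to $O(m^{-4})$. It has no constant term, and its part of degree one is $Z/n^{1/2}$. As $n^{1/2}=O(m^2)$, the remainder in $W$ is $O(m^{-2})$.

An average of degree $k$ equals $m^{-k/2}(\bar a+q^{-1/2}X)$, with $\bar a$ regular and $X$ a standard sum. Hence $n^{1/2}$ times a product of averages of total degree $k\ge2$ has the form

$$
m^{1-k/2}\big(\eta\,c+m^{-1/2}P\big),
$$

with $c$ regular and $P$ a polynomial in standard sums with regular coefficients. Collecting terms gives (4). The mean of $Q$ is regular and $m^{-1/2}\le\eta$, so it can be moved into $\mu$.

### Derivation of (5)

Let $\delta^*$ solve (A1), or its constrained version, with $\rho_i$ and $\rho_i'$ deleted. By (A2), both

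$$
\delta_0^2+q^{-1}\sum_i\delta_i^2\qquad\text{and}\qquad|\delta_0-\delta_0^*|+q^{-1}\sum_i|\delta_i-\delta_i^*|
$$

are $O(\bar\xi^2)$. For regular $c$, therefore,

$$
c(\tilde\theta)-c(\theta)=\nabla c^\top\delta^*+O(\bar\xi^2).
$$

Put $L=m\eta\nabla c^\top\delta^*=n^{1/2}\nabla c^\top\delta^*$. This has the form (6) with $b_i=n(\partial c/\partial\lambda_i)/i_{\lambda_i\lambda_i}$. For $\hat\theta_\psi$ we have $b_0=0$, and for $\hat\theta$ we have $b_0=\iota^{-1/2}(\partial c/\partial\psi-\sum_i\beta_i\,\partial c/\partial\lambda_i)$. All these coefficients are bounded.

Finally, $\eta\bar\xi^2=m^{-3/2}\{O(q^{1/2})+X\}$ for a standard sum $X$. All moments of $X$ are bounded, so $|X|\le m^{\alpha/2}$ is overwhelming. On that event $\eta\bar\xi^2=O(\epsilon)$, which proves (5).

### Sufficient conditions for (C3)

Let $e_{ij}$ be the contribution of $Y_{ij}$ to $U_{\psi|\lambda}$. Suppose that, for some $\tau>0$, at least $\tau n$ of the observations satisfy the Cramér condition

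$$
\big|E\exp\{\mathrm is(e_{ij}+a^\top\xi_{ij})\}\big|\le\exp\{-\tau\min(s^2,1)\}\qquad(s\in\mathbb R,\ |a|\le\tau).\tag{A3}
$$

For example, (A3) holds if, on an interval of fixed length, the density of $Y_{ij}$ and $|\partial e_{ij}/\partial y|$ are bounded below and $\xi_{ij}$ has a bounded continuous derivative in $y$. The law of $e_{ij}+a^\top\xi_{ij}$ then has a uniform component of fixed weight and width.

We show that (C1), (C2) and (A3) imply (C3). The conditioning argument is of the kind used for $U$-statistics by Callaert et al. (1980) and Bickel et al. (1986).

By (4), it suffices to treat $V=W^\circ-\eta\mu-L/m$. Absorbing $L$ into $Q$, write $V=Z+m^{-1/2}Q$ and $\chi(t)=E(e^{\mathrm itV})$. Let $\chi_*(t)$ be $e^{-t^2/2}$ times the Taylor polynomial of degree $r$ of $e^{t^2/2}\chi(t)$ at zero. This is the Fourier–Stieltjes transform of

$$
\Psi=\Phi(x)-\phi(x)\sum_{k=2}^rE\{H_k(V)\}H_{k-1}(x)/k!,
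$$

where the $H_k$ are the Hermite polynomials. Each $E\{H_k(V)\}$ is a polynomial in $\kappa_L$ that vanishes at $\kappa^*$, so $\Psi$ has the required form. Esseen's inequality (Feller, 1971, Section XVI.3) states that

$$
\sup_x|\operatorname{pr}(V\le x)-\Psi|\le\frac1\pi\int_{-t_0}^{t_0}\frac{|\chi-\chi_*|}{|t|}\,dt+\frac{24\sup_x|\partial\Psi/\partial x|}{\pi t_0}.
$$

We take $t_0=\tau_1/\epsilon$ for a constant $\tau_1>0$, and bound the integral in two ranges.

*The range $|t|\le m^{1/8}$.* Put

$$
\chi_3(t)=\sum_{k=0}^3(\mathrm itm^{-1/2})^kE(Q^ke^{\mathrm itZ})/k!.
$$

Then $\chi-\chi_3=O(m^{-2}t^4)$. The Taylor coefficients of $\chi-\chi_3$ at zero are $O(m^{-2})$, and vanish below order four.

Each $Q^k$ is a sum of $m^{O(1)}$ monomials $P$ in the $\xi_{ij}$, and each monomial involves a bounded number of observations. Let $Z_P$ be the contribution of those observations to $Z$. By independence,

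$$
e^{t^2/2}E(Pe^{\mathrm itZ})=E(Pe^{\mathrm itZ_P})\,e^{h(t)},\qquad h(t)=t^2/2+\log E\{e^{\mathrm it(Z-Z_P)}\}.
$$

Here $h(0)=h'(0)=0$ and $h''(0)=O(n^{-1})$, while $h^{(k)}=O(n^{1-k/2})$ for $k\ge3$. Hence $h^{(k)}=O(n^{-k/6})$ for all $k\ge0$ on $|t|\le n^{1/6}$. The $k$th derivative of $E(Pe^{\mathrm itZ_P})$ is $O(n^{-k/2})$.

The derivative of order $r+1$ of $e^{t^2/2}\chi_3(t)$ is therefore $O(m^Cn^{-r/6})$, with $C$ independent of $r$. Fix $r\ge3$ so large that this is $O(m^{-2})$. Taylor's theorem then gives $\chi-\chi_*=O(m^{-2}t^4)$, and this range contributes $O(m^{-3/2})$ to the integral.

*The range $m^{1/8}<|t|\le t_0$.* Here $\chi_*$ is exponentially small, so it suffices to show that $\chi(t)=O(m^{-2})$. Let

$$
\gamma=\min(\alpha,1)/8,\qquad N=\lceil m^\gamma(1+m/t^2)\rceil,\qquad f=N/m.
$$

For large $m$ we have $N\le m$, and

$$
|t|m^{-1/2}f=O(m^{-\gamma}),\qquad qN\min(t^2/n,1)\ge m^\gamma.\tag{A4}
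$$

Select $N$ observations in each stratum, including as many as possible that satisfy (A3). At least $\tau qN$ of the selected observations then satisfy it.

By (1), the selected part of $\zeta_i$ is $O(f^{1/2})$ in every $L^p$. Split each standard sum as $X_0+X_1+X_2$, the centred parts of degree zero, one and at least two in the selected parts. By (1) again, these are $O(1)$, $O(f^{1/2})$ and $O(f)$ in every $L^p$. Expanding $Q$ to first order about the $X_0$ gives

$$
V=V_0+(n\iota)^{-1/2}\sum_{\text{selected}}(e_{ij}+a_i^\top\xi_{ij})+V_2.
$$

Here $V_0$ and the $a_i$ depend only on unselected observations, $\|a_i\|_p=O(m^{-1/2})$, and $\|V_2\|_p=O(m^{-1/2}f)$.

By (A4), $e^{\mathrm itV_2}$ can be replaced by a Taylor polynomial of fixed degree, at a cost of $O(m^{-2})$ in $\chi(t)$. That polynomial is a sum of $m^{O(1)}$ monomials in the $\xi_{ij}$, with coefficients of size $m^{O(1)}$.

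For each monomial, condition on the unselected observations and on the boundedly many observations that it involves. On the overwhelming event $\max_i|a_i|\le\tau$, (A3) and (A4) show that the remaining observations contribute a factor $O\{\exp(-\tau_2m^\gamma)\}$, for some $\tau_2>0$. The complementary event is negligible by the Cauchy–Schwarz inequality. Hence $\chi(t)=O(m^{-2})$, and (C3) follows.

Finally, suppose that $q\asymp m^\alpha$ with $\alpha\ge1$. The argument uses (A3) only for $|s|\le t_0/(n\iota)^{1/2}=O(\tau_1m^{1-\alpha})$, which is as small as we wish for small $\tau_1$. Since $\iota$ is bounded below and the variances of the $e_{ij}$ are bounded above, a fixed fraction of these variances are bounded below. For those observations, Taylor expansion of the characteristic function gives (A3) for small $s$ and $\tau$. In this case, therefore, (C3) follows from (C1) and (C2) alone.
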